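\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\defi}{\overset{\mathrm{def}}=}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Standard Identities on $M_nA$]{An Amitsur--Levitzki Theorem\\ for Arbitrary Coefficient Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a unital algebra of characteristic zero that satisfies a standard identity, for example any finitely generated PI-algebra. We prove that the minimal degree of a standard identity of the $n\times n$ matrices over $A$ is exactly $2\ell n+c$ for all large $n$, where $\ell$ and $c$ are integers. The number $\ell$ is determined by explicit identities attached to square Young diagrams. For local algebras with radical of nilpotency index at most $t$, its largest possible value is the largest $\ell$ with $\ell(\ell+1)/2\leq t$. A conjecture of Bal\'azs and M\'esz\'aros on Grassmann algebras follows as a special case. The proofs track Young diagrams while a row and a column are added to the matrices or removed from them.
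\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the Amitsur--Levitzki theorem \cite{AL}, the least degree of a standard identity on the $n\times n$ matrices over a commutative ring is $2n$. We extend this theorem, in characteristic zero, to every coefficient algebra for which the question makes sense, that is, to every algebra satisfying some standard identity. This class contains all finitely generated PI-algebras (see \cite{K}).

Throughout the paper $K$ is a field of characteristic zero, and algebras are nonzero associative unital $K$-algebras. We write $E$ for the Grassmann algebra on the generators $v_1,v_2,\dots$ and $E^m$ for the one on $v_1,\dots,v_m$. The standard polynomial of degree $k$ is
\[
s_k(x_1,\dots,x_k)\defi\sum_{\pi\in\Sym_k}\sgn(\pi)\,x_{\pi(1)}\cdots x_{\pi(k)}.
\]
Let $d_n=d_n(A)$ be the least $k$ such that $s_k$ vanishes on the matrix algebra $M_nA$.

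Berman \cite{Be} proved $d_n\leq(2d_1-1)n^2+1$, and Domokos \cite[Thm. 5.5]{D1} improved this to
\begin{equation}\label{eq:domokos}
d_n\leq (d_1-1)n^2+1.
\end{equation}
The bound $d_n\leq nd_1$, which the commutative case suggests, is false by an example of Braun \cite{Br}. Kemer's theory \cite{K} implies $d_n=O(n)$ for each fixed $A$, but it does not give the rate of growth. The case $A=E^m$ was studied in \cite{MMSzW,F,BM}. Bal\'azs and M\'esz\'aros \cite{BM} proved $d_n(E^m)\geq 2\lfloor\frac m2\rfloor+4n-4$ for $n,m\geq2$, showed equality for $m=2,3$, and conjectured equality in general.

To state the general result we need an invariant of $A$. Let $\Sym_{q+1}$ permute $\{0,1,\dots,q\}$, and for a permutation $\pi$ of $\{1,\dots,q\}$ let $\hat\pi$ be the cycle $(0\ \pi(1)\ \dots\ \pi(q))$. To an element $g=\sum g_\sigma\sigma$ of the group algebra $K\Sym_{q+1}$ we attach the polynomial
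\[
g^\circ\defi\sum_{\pi}g_{\hat\pi}\,x_{\pi(1)}\cdots x_{\pi(q)}.
\]
For a partition $\lambda$ of $q+1$ let $I_\lambda$ be the corresponding minimal two-sided ideal of $K\Sym_{q+1}$. Let $\square_r$ be the partition with $r$ parts equal to $r$, and put
\[
\ell(A)\defi\sup\{r\geq 1\mid g^\circ\textrm{ is not an identity of }A\otimes E\textrm{ for some }g\in I_{\square_r}\}.
\]
The value $r=1$ always qualifies, as it gives the constant polynomials.

\begin{thm}\label{thm:main}
If $A$ satisfies a standard identity, then $\ell=\ell(A)$ is finite and there is an integer $c$ such that
\[
d_n(A)=2\ell n+c\qquad\textrm{for all }n\geq \ell+\tfrac12 d_\ell(A).
\]
Moreover, for $n\geq\ell$ the differences $d_{n+1}-d_n$ are nondecreasing and at most $2\ell$, and
\[
2\ell(n-\ell)<d_n\leq d_\ell+2\ell(n-\ell).
\]
\end{thm}

Together with Eq. \ref{eq:domokos} this gives $|d_n-2\ell n|\leq d_1\ell^2$ for all $n\geq\ell$. The slope depends on the radical of $A$ as well as on its semisimple part, and the largest effect that the radical of a local algebra can have is governed by the triangular numbers.

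\begin{thm}\label{thm:local}
Let $A=K+J$, where $J$ is an ideal with $J^t=0$, and let $\tau$ be the largest integer with $\tau(\tau+1)/2\leq t$. Then $\ell(A)\leq\tau$ and
\[
d_n(A)\leq\tau(2n-\tau)+t\qquad\textrm{for all }n\geq\tau.
\]
For the free algebra of countable rank modulo the words of length $t$ we have $\ell(A)=\tau$.
\end{thm}

The conjecture of \cite{BM} is another consequence of Theorem \ref{thm:main}.

\begin{cor}\label{cor:grassmann}
For all $n,m\geq2$ we have $d_n(E^m)=2\lfloor\frac m2\rfloor+4n-4$.
\end{cor}

We encode standard identities by Grassmann variables, following Rosset \cite{Ro}. The passage from $g$ to $g^\circ$ is Razmyslov's device of setting the traces in a trace identity equal to zero. Removing a vertex of small degree from a graph goes back to Swan \cite{S}, and the lower bound of \cite{BM} is obtained by adding vertices one at a time. The new ingredient is a set of Young diagrams attached to $A$ that controls both operations. A diagram supplies a vertex of small degree, and a square inside the diagram allows us to add a vertex of the same degree.

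We do not treat positive characteristic, and we do not claim that the standard identity has minimal degree among all identities of $M_nA$. Our argument also gives no explicit bound for $\ell(A)$ in terms of $d_1(A)$. We propose the following.

\begin{conj}
There is an absolute constant $C$ such that $\ell(A)\leq C\,d_1(A)$ for every algebra $A$ satisfying a standard identity.
\end{conj}

Section \ref{sec:reformulation} translates the problem into the language of Young diagrams. Section \ref{sec:lower} contains the lower bound, and Section \ref{sec:upper} contains the upper bound and the rest of Theorem \ref{thm:main}. In Section \ref{sec:slope} we compute slopes and deduce Theorem \ref{thm:local} and Cor. \ref{cor:grassmann}. The proof of Prop. \ref{prop:reform} is given in Appendix \ref{appendix}.

\section{Representation-theoretic reformulation}\label{sec:reformulation}

In Sections \ref{sec:reformulation}--\ref{sec:upper} we fix an algebra $A$ satisfying a standard identity. Each $d_n$ is finite by Eq. \ref{eq:domokos}, and clearly $d_n\leq d_{n+1}$. Each $d_n$ is even, because $s_{k+1}(1,x_1,\dots,x_k)=s_k(x_1,\dots,x_k)$ for even $k$.

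Put $B=A\otimes E$. The parity grading $E=E_0\oplus E_1$ induces one on $M_nB=M_nA\otimes E$. An odd matrix has the form $X=\sum_i x_i\otimes\xi_i$ with $x_i\in M_nA$ and $\xi_i\in E_1$, and
\[
X^k=\sum_{i_1<\dots<i_k}s_k(x_{i_1},\dots,x_{i_k})\otimes\xi_{i_1}\cdots\xi_{i_k}.
\]
Hence \emph{$d_n$ is the least $k$ such that $X^k=0$ for every odd $X\in M_nB$.} Since $K$ is infinite, the identity $X^{d_n}=0$ also holds for polynomials in central variables with odd coefficients, and therefore for such power series.

The next lemma allows factors of arbitrary parity between the copies of $X$. It is close to the results of Chang \cite{C} and Domokos \cite{D2} on consequences of the standard identity.

\begin{lem}\label{lem:absorb}
Let $X\in M_nB$ be odd and let $G\in 1+zM_nB[[z]]$. Then $X(GX)^{k-1}=0$ for all $k\geq d_n$.
\end{lem}

\begin{proof}
Write $G^{-1}=H_0-H_1$ with $H_0$ even and $H_1$ odd. Then $H_0$ is invertible. For a central variable $\varepsilon$ the matrix $Z=H_0^{-1}(H_1+\varepsilon X)$ is odd, so $Z^{d_n}=0$ and
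\[
\sum_{k\geq0}\varepsilon^k(GX)^kG=(G^{-1}-\varepsilon X)^{-1}=(1-Z)^{-1}H_0^{-1}=\sum_{j<d_n}Z^jH_0^{-1}.
\]
The right-hand side has degree less than $d_n$ in $\varepsilon$. Thus $(GX)^kG=0$ for $k\geq d_n$, and we may cancel the two outer factors $G$.
\end{proof}

Let $U$ be an $n\times n$ matrix of commuting variables and let $K[U]$ be the polynomial ring in its entries. The group $GL_n(K)\times GL_n(K)$ acts on it through left and right multiplication of $U$. By the Cauchy formula,
\[
K[U]=\bigoplus_\lambda\cO_\lambda ,
\]
where $\lambda$ runs over the partitions with at most $n$ parts and $\cO_\lambda$ is spanned by the matrix coefficients of the irreducible representation of $GL_n(K)$ with highest weight $\lambda$. The summands are irreducible and pairwise non-isomorphic. We use the following standard facts (see \cite{DEP} and \cite[Lecture 6]{FH}).

\begin{itemize}
\item[(F1)] Let $\Delta_i$ be the leading principal $i\times i$ minor of $U$ and put $\lambda_{n+1}=0$. Then $P_\lambda\defi\prod_{i=1}^n\Delta_i^{\lambda_i-\lambda_{i+1}}$ belongs to $\cO_\lambda$.
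\item[(F2)] The ideal generated by $\cO_\lambda$ is $\bigoplus_{\mu\supseteq\lambda}\cO_\mu$. Dually, the iterated partial derivatives of the elements of $\cO_\lambda$ span $\bigoplus_{\mu\subseteq\lambda}\cO_\mu$.
\item[(F3)] If $Q\in\cO_\mu$ is a polynomial on $(n+1)\times(n+1)$ matrices, then $Q(\diag(U,1))$ belongs to $\bigoplus_{\nu\subseteq\mu}\cO_\nu$.
\end{itemize}

For $X,Y\in M_nB$ define $F_{q,k}(U;X,Y)\in K[U]\otimes M_nB$ by
\[
\big(U(\varepsilon X+Y)\big)^q\,U=\sum_{k\geq 0}\varepsilon^kF_{q,k}(U;X,Y).
\]
Let $W_{n,k}\subseteq K[U]$ be the span of all polynomials $\varphi\big(F_{q,k}(U;X,Y)\big)$, where $q\geq0$, the matrix $X$ is odd, $Y$ is arbitrary, and $\varphi:M_nB\to K$ is linear. For $g,h\in GL_n(K)$ we have
\[
F_{q,k}(gUh;X,Y)=g\,F_{q,k}(U;hXg,hYg)\,h,
\]
so $W_{n,k}$ is a submodule of $K[U]$. Therefore
\[
W_{n,k}=\bigoplus_{\lambda\in\Lambda_{n,k}}\cO_\lambda
\]
for a unique set $\Lambda_{n,k}$ of nonempty partitions with at most $n$ parts.

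\begin{prop}\label{prop:reform}
For all $n\geq1$ and $k\geq0$ the following hold.
\begin{enumerate}
\item $\Lambda_{n,k}\neq\emptyset$ if and only if $k<d_n$.
\item If $\lambda\in\Lambda_{n,k}$ and $\emptyset\neq\mu\subseteq\lambda$, then $\mu\in\Lambda_{n,0}$.
\item A nonempty partition $\lambda$ with at most $n$ parts lies in $\Lambda_{n,0}$ if and only if $g^\circ$ is not an identity of $B$ for some $g\in I_\lambda$.
\end{enumerate}
\end{prop}

The three statements come from Lemma \ref{lem:absorb}, from differentiation and from Schur--Weyl duality, respectively. The details are in the Appendix. As the condition in (3) does not depend on $n$, parts (2) and (3) give the following description of $\ell(A)$.

\begin{cor}\label{cor:square}
If $1\leq r\leq\ell(A)$, then $\square_r\in\Lambda_{r,0}$. If $r>\ell(A)$, then no partition in any $\Lambda_{n,k}$ contains $\square_r$.
\end{cor}

\section{Lower bound}\label{sec:lower}

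The aim of this section is the following statement.

\begin{thm}\label{thm:lower}
If $1\leq r\leq\ell(A)$ and $n\geq r$, then $d_n>2r(n-r)$. Furthermore, $\ell(A)$ is finite.
\end{thm}

It is proved by induction on $n$, using the next lemma.

\begin{lem}\label{lem:grow}
If $\lambda\in\Lambda_{n,k}$ contains $\square_r$, then some $\mu\in\Lambda_{n+1,k+2r}$ contains $\lambda$.
\end{lem}

In the language of graphs, we attach a new vertex by $r$ incoming and $r$ outgoing edges, all labeled by $1\in A$. The effect on $W_{n,k}$ is a change of variables that does not depend on $A$.

\subsection{Notations}

Let $1\leq r\leq n$ and let $\Omega$ be the Grassmann algebra on $2r$ generators $b_1,\dots,b_r,c_1,\dots,c_r$. Consider the column and the row of length $n$
\[
b=(b_1,\dots,b_r,0,\dots,0)^T,\qquad c=(c_1,\dots,c_r,0,\dots,0).
\]
Put $\theta_i=c_ib_i$ and $\omega=\theta_1\cdots\theta_r$. The $\theta_i$ commute and have square zero. The matrix
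\[
U'\defi(1-Ubc)^{-1}U=\sum_{j=0}^r(Ubc)^jU
\]
has even, hence commuting, entries. So for $P\in K[U]$ we may define $P^+\in K[U]$ as the coefficient of $\omega$ in $P(U')$.

\subsection{The change of variables}

\begin{lem}\label{lem:plus}
For every partition $\lambda$ with at most $n$ parts, $P_\lambda^+\in\bigoplus_{\nu\supseteq\lambda}\cO_\nu$, and its value at the identity matrix is
\[
P_\lambda^+(1)=(-1)^r\prod_{i=1}^r(\lambda_i-i+1).
\]
In particular $P_\lambda^+\neq0$ if $\lambda\supseteq\square_r$.
\end{lem}

\begin{proof}
For a second matrix of variables $T$, the polynomial $P_\lambda(TU)$ lies in $K[T]\otimes\cO_\lambda$. Substituting $T=(1-Ubc)^{-1}$ shows that $P_\lambda^+$ lies in the ideal generated by $\cO_\lambda$. Now (F2) gives the first claim.

Put $\gamma_i=1-\theta_i-\dots-\theta_r$ for $i\leq r$, and $\gamma_i=1$ for $i>r$. Since $(bc)^j=(cb)^{j-1}bc$, at $U=1$ we have
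\[
U'=1+\gamma_1^{-1}bc.
\]
If $\bar b$ is a column and $\bar c$ is a row with odd entries, then $\tr\big((\bar b\bar c)^j\big)=-(\bar c\bar b)^j$ for $j\geq1$. By $\det=\exp\tr\log$ this gives $\det(1+\bar b\bar c)=(1+\bar c\bar b)^{-1}$. Applying it to the first $i$ entries of $\gamma_1^{-1}b$ and of $c$ we get
\[
\Delta_i(U')=\Big(1+\frac{\gamma_{i+1}-\gamma_1}{\gamma_1}\Big)^{-1}=\frac{\gamma_1}{\gamma_{i+1}}.
\]
Consequently $P_\lambda(U')=R_1$, where
\[
R_i\defi\gamma_i^{\,1-i}\prod_{j=i}^r\Big(\frac{\gamma_j}{\gamma_{j+1}}\Big)^{\lambda_j}\qquad(1\leq i\leq r+1).
\]
The element $\theta_i$ enters $R_i$ only through the factor $\gamma_i^{\lambda_i-i+1}$. As $\gamma_i=\gamma_{i+1}-\theta_i$, the coefficient of $\theta_i$ in $\gamma_i^e$ is $-e\gamma_{i+1}^{e-1}$ for every integer $e$. Hence the coefficient of $\theta_i$ in $R_i$ is $-(\lambda_i-i+1)R_{i+1}$. Since $R_{r+1}=1$, the formula follows.
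\end{proof}

\subsection{The inductive step}

\begin{proof}[Proof of Lemma \ref{lem:grow}]
We first show that for every $P\in W_{n,k}$ there is a $Q\in W_{n+1,k+2r}$ with
\begin{equation}\label{eq:restrict}
Q(\diag(U,1))=P^+(U).
\end{equation}
By linearity we may take $P=\varphi(F_{q,k}(U;X,Y))$. The entries of $X$ and $Y$ lie in $A\otimes E^m$ for some $m$. Identify the generators of $\Omega$ with $v_{m+1},\dots,v_{m+2r}$ and put
\[
\widetilde X=\begin{pmatrix}X&b\\c&0\end{pmatrix},\qquad
\widetilde Y=\begin{pmatrix}Y&0\\0&0\end{pmatrix},\qquad
\widetilde U=\begin{pmatrix}U&0\\0&1\end{pmatrix}.
\]
The matrix $\widetilde X$ is odd. The upper left $n\times n$ block of $F_{q+2r,k+2r}(\widetilde U;\widetilde X,\widetilde Y)$ is a sum of words in $UX$, $UY$ and $Ubc$, each followed by $U$. Here $Ubc$ accounts for two factors $\widetilde X$. Only the words with exactly $r$ factors $Ubc$ contribute to the coefficient of $\omega$. These are all the words with $r$ factors $Ubc$, $k$ factors $UX$ and $q-k$ factors $UY$.

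The same words give the coefficient of $\omega$ in $F_{q,k}(U';X,Y)$. This coefficient lies in $K[U]\otimes M_n(A\otimes E^m)$, and $\varphi$ maps it to $P^+$, because the entries of $U'$ are central in $K[U]\otimes B$. Taking the block, taking the coefficient of $\omega$ and applying $\varphi$ defines a linear functional, which we extend to $M_{n+1}B$. Applied to $F_{q+2r,k+2r}(\,\cdot\,;\widetilde X,\widetilde Y)$, it yields a polynomial $Q$ satisfying Eq. \ref{eq:restrict}.

Now take $P=P_\lambda$, which lies in $W_{n,k}$ by (F1). By Lemma \ref{lem:plus}, $P^+$ has a nonzero component in some $\cO_\nu$ with $\nu\supseteq\lambda$. By Eq. \ref{eq:restrict} and (F3), $Q$ has a nonzero component in some $\cO_\mu$ with $\mu\supseteq\nu$. This $\mu$ belongs to $\Lambda_{n+1,k+2r}$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We have $\square_r\in\Lambda_{r,0}$ by Cor. \ref{cor:square}. Applying Lemma \ref{lem:grow} $n-r$ times gives $\Lambda_{n,2r(n-r)}\neq\emptyset$, so $d_n>2r(n-r)$ by Prop. \ref{prop:reform}(1).

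By a theorem of Kemer \cite{K} (see also \cite{GZ}), an algebra of characteristic zero that satisfies a standard identity satisfies all identities of $M_pK$ for some $p$. Then $M_nA$ satisfies the multilinear identities of $M_{np}K$, so $d_n\leq2pn$ by the Amitsur--Levitzki theorem. Letting $n\to\infty$ we get $r\leq p$. Hence $\ell(A)\leq p$.
\end{proof}

\section{Upper bound}\label{sec:upper}

We now show that removing a vertex costs at most twice the length of the last row of a diagram. Comparing this cost with the gain in Lemma \ref{lem:grow} will prove Theorem \ref{thm:main}.

\subsection{Removing a vertex}

\begin{lem}\label{lem:remove}
If $n\geq1$ and $\lambda\in\Lambda_{n+1,k}$, then $k<d_n+2\lambda_{n+1}$.
\end{lem}

\begin{proof}
Put $w=\lambda_{n+1}$ and $D=\diag(1,\dots,1,u)$. The polynomial $P_\lambda$ lies in $W_{n+1,k}$ and $P_\lambda(D)=u^w$. So there are $q$, an odd $X$ and some $Y$ such that the coefficient of $u^w$ in $F_{q,k}(D;X,Y)$ is nonzero.

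Write $X=X'+X''$, where $X'$ is supported on the upper left $n\times n$ block and $X''$ on the last row and column. Each entry of the coefficient of $u^w$ is a sum over walks $(i_0,\dots,i_q)$ in $\{1,\dots,n+1\}$ that visit $n+1$ exactly $w$ times, the endpoints included. Such a walk has at most $2w$ steps starting or ending at $n+1$, so each term contains at most $2w$ entries of $X''$. Hence for some $j\geq k-2w$ the part of $F_{q,k}(D;X'+X'',Y)$ of degree $j$ in $X'$ is nonzero.

On the other hand, let $u,\varepsilon\in K$ and $G=\big(1-zD(\varepsilon X''+Y)\big)^{-1}$. Since $DX'=X'$, the part of
\[
\sum_{q\geq0}z^q\big(D(X'+\varepsilon X''+Y)\big)^qD
\]
of degree $j$ in $X'$ equals $z^j(GX')^jGD$. Suppose $j\geq d_n$. The product $X'(GX')^{j-1}$ involves only the upper left $n\times n$ block of $G$, so it vanishes by Lemma \ref{lem:absorb}. This holds for all $u$ and $\varepsilon$, and comparing the coefficients of $z^q\varepsilon^{k-j}$ contradicts the choice of $j$. Therefore $k-2w\leq j<d_n$.
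\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:lower} shows that $\ell$ is finite and that $d_n>2\ell(n-\ell)$ for $n\geq\ell$. Put $\delta_n=d_{n+1}-d_n$.

Let $n\geq\ell$. By Prop. \ref{prop:reform}(1) we can choose $\lambda\in\Lambda_{n+1,k}$ with $k=d_{n+1}-1$. Let $w=\lambda_{n+1}$. Since $\lambda$ does not contain $\square_{\ell+1}$ by Cor. \ref{cor:square}, we have $w\leq\lambda_{\ell+1}\leq\ell$. Lemma \ref{lem:remove} gives
\[
\delta_n\leq2w\leq2\ell.
\]
Summing over $n$ we obtain $d_n\leq d_\ell+2\ell(n-\ell)$.

If $w\geq1$, then $\lambda$ contains $\square_w$, because $w\leq\ell\leq n$. So $\Lambda_{n+2,k+2w}\neq\emptyset$ by Lemma \ref{lem:grow}, that is, $\delta_{n+1}\geq2w$. This inequality is trivial for $w=0$. Hence
\[
\delta_n\leq\delta_{n+1}\qquad(n\geq\ell).
\]

Finally, suppose that $\delta_n<2\ell$ for some $n\geq\ell$. The differences are even and nondecreasing, so $\delta_\ell,\dots,\delta_n$ are all at most $2\ell-2$. Thus
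\[
2\ell(n+1-\ell)<d_{n+1}\leq d_\ell+(2\ell-2)(n+1-\ell),
\]
which gives $n+1<\ell+\frac12d_\ell$. So $\delta_n=2\ell$ for all $n\geq\ell+\frac12d_\ell$, and $d_n-2\ell n$ is constant in this range.
\end{proof}

\begin{rem}\label{rem:matrix}
Since $d_n(M_pA)=d_{pn}(A)$, the theorem gives $\ell(M_pA)=p\,\ell(A)$. Together with the Amitsur--Levitzki theorem it gives $\ell(M_pK)=p$.
\end{rem}

\section{Computing the slope}\label{sec:slope}

The number $\ell(A)$ is defined for every algebra, with or without a standard identity. Two properties are immediate from the definition. First, $\ell(A)\leq\ell(A')$ if $A\otimes E$ satisfies the identities of $A'\otimes E$, and in particular if $A$ satisfies those of $A'$. Second, $\ell$ of a finite direct product is the maximum of its values on the factors.

\subsection{Supermatrices}

Let $M_{a,b}\subseteq M_{a+b}E$ consist of the block matrices with even entries in the diagonal blocks of sizes $a$ and $b$ and odd entries in the other two blocks. We use two known results.

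\begin{itemize}
\item[(K)] The algebras $M_{a,b}\otimes E$ and $M_{a+b}E$ have the same identities (Kemer \cite{K}).
\item[(R)] The multilinear supertrace identities of $M_{a,b}$ form the sum of the ideals $I_\lambda$ with $\lambda_{a+1}\geq b+1$ (Razmyslov \cite{Ra}). In particular, if $f=\sum_\pi f_\pi x_{\pi(1)}\cdots x_{\pi(q)}$ is an identity of $M_{a,b}$, then $\hat f=\sum_\pi f_\pi\hat\pi$ lies in this sum, as it represents the supertrace of $x_0f$.
\end{itemize}

By (K) and Remark \ref{rem:matrix},
\begin{equation}\label{eq:Mab}
\ell(M_{a,b})=a+b.
\end{equation}
Thus the slope measures, up to a factor of two, the size of the supermatrices whose identities hold in $A$.

\begin{prop}
Let $A$ satisfy a standard identity, and let $p\geq1$ be least such that $A$ satisfies all identities of $M_{p,p}$. Then $p\leq\ell(A)\leq2p$.
\end{prop}

\begin{proof}
Let $\ell=\ell(A)$ and let $f$ be a multilinear identity of $M_{\ell,\ell}$. By (R), $\hat f$ is a sum of elements of ideals $I_\lambda$ with $\lambda\supseteq\square_{\ell+1}$. So $f=\hat f^\circ$ vanishes on $A\otimes E$ by Cor. \ref{cor:square} and Prop. \ref{prop:reform}(3). This shows $p\leq\ell$. The other inequality follows from Eq. \ref{eq:Mab}.
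\end{proof}

\subsection{Grassmann algebras}

\begin{proof}[Proof of Cor. \ref{cor:grassmann}]
The map $e_0+e_1\mapsto\left(\begin{smallmatrix}e_0&e_1\\e_1&e_0\end{smallmatrix}\right)$, where $e_i\in E_i$, embeds $E$ into $M_{1,1}$. Hence $\ell(E^m)\leq2$ by Eq. \ref{eq:Mab}. By \cite[Cor. 7]{F}, $M_2E^m$ satisfies the standard identity of degree $2\lfloor\frac m2\rfloor+4$. So Theorem \ref{thm:main} gives
\[
d_n\leq d_2+4(n-2)\leq2\left\lfloor\tfrac m2\right\rfloor+4n-4\qquad(n\geq2).
\]
The reverse inequality is \cite[Thm. 1.1]{BM}.
\end{proof}

\begin{rem}
The upper bound for $K=\mathbb Q$ applies to the Grassmann algebra over $\mathbb Z$. By multilinearity it then holds over every commutative base ring.
\end{rem}

\subsection{Local algebras}

For the lower bound in Theorem \ref{thm:local} we need an explicit identity that follows from a bound on $\ell(A)$.

\begin{lem}\label{lem:vandermonde}
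If $r>\ell(A)$, then for all $a,a_1,\dots,a_{r-1}\in A$
\begin{equation}\label{eq:vandermonde}
\sum_{\pi}\sgn(\pi)\,a^{2\pi(1)-2}\,a_1\,a^{2\pi(2)-2}\,a_2\cdots a_{r-1}\,a^{2\pi(r)-2}=0,
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,r\}$.
\end{lem}

\begin{proof}
Let $\sigma$ be a permutation of $\{0,\dots,r^2-1\}$ of cycle type $(2r-1,\dots,3,1)$ and put $g=\sum_{\rho}\sgn(\rho)\rho\sigma\rho^{-1}$. The conjugacy class of $\sigma$ splits into two classes of the alternating group, and $g$ is a nonzero multiple of the difference of the two class sums. The cycle lengths of $\sigma$ are the diagonal hook lengths of $\square_r$. By Frobenius' theorem \cite[Prop. 5.3]{FH}, the only irreducible characters of the alternating group that distinguish the two classes are the two constituents of the character indexed by $\square_r$. Hence $g\in I_{\square_r}$.

Let $\zeta=(0\ 1\ \dots\ r-1)$. Then $g\zeta\in I_{\square_r}$, so $(g\zeta)^\circ$ is an identity of $A\otimes E$. If $\sigma'$ is conjugate to $\sigma$, then $\sigma'\zeta$ is a full cycle exactly when each of the $r$ cycles of $\sigma'$ contains one of $0,\dots,r-1$. In that case write
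\[
\sigma'=(w_1\ 1)(w_2\ 2)\cdots(w_{r-1}\ r-1)(w_r\ 0),
\]
where $w_i$ is a word of length $2\pi(i)-2$ for some permutation $\pi$. Then
\[
\sigma'\zeta=(0\ w_1\ 1\ w_2\ 2\ \dots\ r-1\ w_r).
\]
Interchanging two adjacent blocks of odd length is an odd permutation, and moving a letter past a word of even length is an even one. So the coefficient of $\sigma'$ in $g$ is a fixed nonzero constant times $\sgn(\pi)$ times the sign of the arrangement $w_1\cdots w_r$ of $r,\dots,r^2-1$.

Now substitute $x_i=a_i\otimes1$ for $1\leq i<r$ and $x_i=a\otimes v_i$ for $i\geq r$. Sorting the $v_i$ cancels the sign of $w_1\cdots w_r$. The value of $(g\zeta)^\circ$ is therefore a nonzero multiple of the left-hand side of Eq. \ref{eq:vandermonde} tensored with $v_r\cdots v_{r^2-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $C=\prod_{a+b=\tau}M_{a,b}$ and let $f\neq0$ be a multilinear identity of $C$ of degree $q$. By (R), every $\lambda$ for which $\hat f$ has a nonzero component in $I_\lambda$ satisfies $\lambda_{a+1}\geq\tau-a+1$ for $0\leq a\leq\tau$. Therefore
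\[
q+1\geq\frac{(\tau+1)(\tau+2)}2>t,
\]
that is, $q\geq t$. The identities of a unital algebra follow from its proper multilinear identities, those that vanish when any variable is set equal to $1$ (see \cite{GZ}). A proper multilinear polynomial of degree at least $t$ vanishes on $A=K+J$. So $A$ satisfies all identities of $C$, and $\ell(A)\leq\tau$ by Eq. \ref{eq:Mab}.

Among any $\tau^2+t$ elements of $M_\tau K\cup M_\tau J$, either at least $t$ lie in $M_\tau J$, or more than $\tau^2$ lie in $M_\tau K$ and are linearly dependent. In both cases the standard polynomial vanishes on them. Thus $d_\tau\leq\tau^2+t$, and Theorem \ref{thm:main} gives
\[
d_n\leq\tau^2+t+2\tau(n-\tau)=\tau(2n-\tau)+t\qquad(n\geq\tau).
\]

Finally let $A$ be the free algebra modulo the words of length $t$. We may assume $\tau\geq2$. Take distinct free generators $y,a_1,\dots,a_{\tau-1}$ and put $a=1+y$. Identify the word $y^{e_1}a_1y^{e_2}\cdots a_{\tau-1}y^{e_\tau}$ with the commutative monomial $y_1^{e_1}\cdots y_\tau^{e_\tau}$. In the free algebra the left-hand side of Eq. \ref{eq:vandermonde}, with $r=\tau$, becomes
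\[
\prod_{i<j}\big((1+y_j)^2-(1+y_i)^2\big)=\prod_{i<j}(y_j-y_i)(2+y_i+y_j).
\]
Its lowest homogeneous part is a nonzero combination of words of length
\[
\binom\tau2+\tau-1=\frac{\tau(\tau+1)}2-1<t,
\]
so it survives in $A$. By Lemma \ref{lem:vandermonde} we get $\ell(A)\geq\tau$.
\end{proof}

\begin{rem}
If $A$ is not commutative, then its nonzero proper multilinear identities have degree at least $3$, so they hold in $E^2$. Hence $d_n(A)\geq d_n(E^2)=4n-2$ for $n\geq2$. The value found in \cite{BM} is thus the smallest possible for any noncommutative algebra.
\end{rem}

\appendix
\section{Proof of Prop. \ref{prop:reform}}\label{appendix}

\begin{proof}[Proof of Prop. \ref{prop:reform}]
\textbf{(1)}: If $k<d_n$, choose an odd $X$ with $X^k\neq0$. Then $F_{k,k}(1;X,0)=X^k\neq0$, so $W_{n,k}\neq0$. Conversely, for $U\in M_nK$ and $G=(1-zUY)^{-1}$ we have
\[
\sum_{q\geq0}z^qF_{q,k}(U;X,Y)=z^k(GUX)^kGU.
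\]
The matrix $UX$ is odd, so for $k\geq d_n$ this vanishes by Lemma \ref{lem:absorb}.

\textbf{(2)}: Replacing $Y$ by $\varepsilon X+Y$ and interpolating in $\varepsilon\in K$ shows $W_{n,k}\subseteq W_{n,0}$. For $q\geq1$, the derivative of $(UY)^qU$ in the direction $C\in M_nK$ is
\[
CY(UY)^{q-1}U+(UY)^{q-1}UYC+\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\big(U(Y+\varepsilon YCY)\big)^{q-1}U.
\]
Every linear functional maps each of the three terms into $W_{n,0}$. So the partial derivatives of the homogeneous elements of $W_{n,0}$ of degree at least $2$ lie in $W_{n,0}$, and the claim follows from (F2).

\textbf{(3)}: Let $\lambda$ be a partition of $q+1$. The expression $(UY)^qU$ is homogeneous of degree $q$ in $Y$. By polarization, $\lambda\notin\Lambda_{n,0}$ if and only if the $\cO_\lambda$-component of
\begin{equation}\label{eq:polar}
\sum_\pi\tr\big(C_0UC_{\pi(1)}U\cdots C_{\pi(q)}U\big)\otimes y_{\pi(1)}\cdots y_{\pi(q)}\in K[U]\otimes B
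\end{equation}
is zero for all $C_0,\dots,C_q\in M_nK$ and $y_1,\dots,y_q\in B$.

Let $\Sym_{q+1}$ act on $(K^n)^{\otimes(q+1)}$ by permuting the factors, and put $C=C_0\otimes\dots\otimes C_q$. The trace in Eq. \ref{eq:polar} equals $\tr\big(\hat\pi^{-1}CU^{\otimes(q+1)}\big)$. By Schur--Weyl duality its $\cO_\lambda$-component is
\[
\tr\big(e_\lambda\hat\pi^{-1}CU^{\otimes(q+1)}\big),
\]
where $e_\lambda$ is the central idempotent of $I_\lambda$. The operators $C$ span all endomorphisms of $(K^n)^{\otimes(q+1)}$, and $I_\lambda$ acts faithfully on this space since $\lambda$ has at most $n$ parts. Hence $\lambda\notin\Lambda_{n,0}$ if and only if
\begin{equation}\label{eq:idempotent}
\sum_\pi e_\lambda\hat\pi^{-1}\otimes y_{\pi(1)}\cdots y_{\pi(q)}=0\quad\textrm{in }K\Sym_{q+1}\otimes B
\end{equation}
for all $y_1,\dots,y_q\in B$.

Let $\chi$ be the irreducible character indexed by $\lambda$. Up to a nonzero constant, the coefficient of $\alpha\in\Sym_{q+1}$ in $e_\lambda\hat\pi^{-1}$ is $\chi(\alpha\hat\pi)$. So Eq. \ref{eq:idempotent} says that $g_\alpha^\circ(y_1,\dots,y_q)=0$ for every $\alpha$, where $g_\alpha=\sum_\sigma\chi(\alpha\sigma)\sigma$. The element $g_\alpha$ is a nonzero multiple of $\alpha^{-1}e_\lambda$, so the $g_\alpha$ span $I_\lambda$. This proves the claim.
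\end{proof}

\end{document}
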